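\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ipr}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{V\'azsonyi's conjecture from the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Swanepoel's theorem that the bipartite double cover of a diameter graph in $\R^3$ can be drawn symmetrically and without crossings on the sphere.
After the point set is enlarged to its ball hull, one application of the parallelogram law controls how the pieces of the drawing meet.
V\'azsonyi's bound of $2n-2$ diameters and the embedding in the projective plane follow.
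\end{abstract}

\maketitle

The \emph{diameter graph} of a finite set $S\subset\R^3$ has vertex set $S$, with two points adjacent when their distance is the largest that occurs in $S$.
Gr\"unbaum \cite{Grunbaum}, Heppes \cite{Heppes} and Straszewicz \cite{Str} each confirmed a conjecture of V\'azsonyi (see \cite{Erdos}) by proving the following bound.

\begin{theorem}\label{bound}
A set of $n\geq 2$ points in $\R^3$ attains its diameter at no more than $2n-2$ pairs.
\end{theorem}

Their arguments rest on the face structure of a ball polytope, worked out fully by Kupitz, Martini and Perles \cite{KMP}.
Perlstein and Pinchasi \cite{PP} later found a proof through generalized thrackles, and Swanepoel \cite{Swanepoel} deduced the bound from the stronger Theorem~\ref{main} below.
He assigns two spherical polygons to each point.
Two separate lemmas describe how the polygons meet, and each of them uses twice a third lemma on nonnegative combinations of unit vectors.
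Kupavskii \cite{Kupavskii} noticed that one must also show that the directions of the diameters are corners of these polygons, and supplied that step.

We keep Swanepoel's way of drawing the graph, but verify it inside the \emph{ball hull} of $S$.
Every point of the drawing is then the direction of a diameter of this one set, and parallel diameters of a set coincide.
Beyond this, all we need is that a spherical cap smaller than a hemisphere is strictly convex.

The \emph{bipartite double cover} of a graph has a red vertex $x_r$ and a blue vertex $x_b$ for each vertex $x$, and edges $x_ry_b$ and $x_by_r$ for each edge $xy$.

\begin{theorem}[Swanepoel]\label{main}
The bipartite double cover of a diameter graph in $\R^3$ can be drawn without crossings on the unit sphere $\Sphere^2$, in such a way that the antipodal map exchanges each $x_r$ with $x_b$ and each edge $x_ry_b$ with $x_by_r$.
\end{theorem}

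If the diameter graph has $e$ edges, its cover is thus a simple bipartite planar graph with $2n$ vertices and $2e$ edges.
Euler's formula gives $2e\leq 4n-4$, which is Theorem~\ref{bound}.
Now take the quotient of the drawing by the antipodal map.
An odd cycle through $x$ lifts to a path from $x_r$ to $-x_r$, which yields:

\begin{corollary}[Swanepoel \cite{Swanepoel}]
A diameter graph in $\R^3$ has an embedding in the projective plane in which no odd cycle is contractible.
\end{corollary}

Since two noncontractible closed curves in the projective plane always meet, we also have:

\begin{corollary}[Dol'nikov \cite{Dolnikov}]
A diameter graph in $\R^3$ does not contain two vertex-disjoint odd cycles.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
Scale $S$ to have diameter $1$.
Our drawing will consist of finitely many points and great-circle arcs.
An isolated vertex can be added to such a drawing as an unused antipodal pair of points, and a pendant edge as an antipodal pair of short arcs.
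Deleting vertices of degree $0$ or $1$ one at a time, we may therefore assume that all degrees are at least $2$.
(If no vertex remains, start from the empty drawing.)

Write $B(c)$ for the closed unit ball with centre $c$.
Define the ball hull $H$ of $S$, and a region $R(x)$ for each $x\in S$, by
\[
H=\bigcap_{B(c)\supseteq S}B(c),
\qquad
R(x)=\{u\in\Sphere^2 : x+u\in H\}.
\]
As $S\subseteq H$, the region $R(x)$ contains $y-x$ for every neighbour $y$ of $x$.
Call these points its \emph{tips}.
We use two facts, proved below.

\begin{lemma}\label{parallel}
The set $H$ has diameter $1$.
For each unit vector $u$ there is at most one point $p$ such that both $p$ and $p+u$ lie in $H$.
\end{lemma}

In particular, no two points of $R(x)$ are antipodal.
By the \emph{arc} between two of them we mean the shorter great-circle arc.

\begin{lemma}\label{arc}
Every interior point of an arc between two points of $R(x)$ belongs to $R(x)$ and is not one of its tips.
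\end{lemma}

Let $x_r$ be the midpoint of the arc between any two tips of $R(x)$, and join $x_r$ by an arc to every tip of $R(x)$.
By Lemma~\ref{arc}, $x_r$ is not a tip, and these arcs lie in $R(x)$.
They meet only at $x_r$, since otherwise one of them would have the tip of another in its interior.
So they form a star $T(x)\subseteq R(x)$ whose leaves are the tips.
Colour $T(x)$ red, and colour the opposite star $-T(x)$, with centre $x_b=-x_r$, blue.

If $u\in T(x)$, the point $p$ of Lemma~\ref{parallel} is $x$.
If $u\in -T(y)$, it is $y-u$.
Hence the red stars are pairwise disjoint, as are the blue stars, and $T(x)$ can meet $-T(y)$ only at $u=y-x$.
This is a unit vector exactly when $xy$ is an edge, and it is then a leaf of both stars.
The two arcs ending at this leaf form the edge $x_ry_b$.
The union of the stars is therefore the required drawing.
\end{proof}

The two lemmas hold in every dimension, and their ingredients are known.
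That $H$ has diameter $1$ is derived from the theory of bodies of constant width in \cite[Lemma~3.3]{Bezdek}, and the estimate behind Lemma~\ref{arc} is a case of a lemma of Sallee (see \cite[Lemma~3.1$'$]{KMP}).
The idea of passing to a larger set of the same diameter appears in Kupavskii's treatment of diameter graphs on the $3$-sphere \cite{Kupavskii}, where the set is assembled from spherical polygons.
The advantage of $H$ is that its diameter can be read off from its definition.

\begin{proof}[Proof of Lemma~\ref{parallel}]
Let $p\in H$.
For each $s\in S$ the ball $B(s)$ contains $S$, and so contains $p$.
This says that $B(p)\supseteq S$, whence $B(p)\supseteq H$.
Thus $H$ has diameter $1$.
If $p$, $p+u$, $q$ and $q+u$ all lie in $H$, the parallelogram law now gives
\[
2+2\norm{p-q}^2=\norm{(p+u)-q}^2+\norm{(q+u)-p}^2\leq 2,
\]
so $p=q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{arc}]
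An interior point of the arc between $a,b\in R(x)$ is a unit vector $u=\alpha a+\beta b$ with $\alpha,\beta>0$, and $\alpha+\beta>1$ by the strict triangle inequality.
Consider any ball $B(c)\supseteq S$ with $c\neq x$.
For a unit vector $v$,
\[
\norm{x+v-c}\leq 1
\quad\Longleftrightarrow\quad
2\ipr{v}{c-x}\geq\norm{c-x}^2,
\]
and likewise with strict inequalities.
The inequality on the right holds for $a$ and $b$, so it holds strictly for $u$.
Thus $\norm{x+u-c}<1$.
Since $x+u$ also lies in $B(x)$, it lies in $H$, that is, $u\in R(x)$.

Every point of $S\setminus\{x\}$ is a possible choice of $c$, so $x$ is the only point of $S$ at distance $1$ from $x+u$.
As all degrees are at least $2$, we have $x+u\notin S$, and $u$ is not a tip.
\end{proof}

\end{document}
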